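\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Pf}{\noindent{\em Proof}. }
\newcommand{\EPf}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Hq}{\mathbf H}
\newcommand{\Oc}{\mathbf O}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lh}{\mathfrak h}
\newcommand{\Lk}{\mathfrak k}
\newcommand{\SO}[1]{\mathbf{SO}(#1)}
\newcommand{\SU}[1]{\mathbf{SU}(#1)}
\newcommand{\U}[1]{\mathbf{U}(#1)}
\newcommand{\SP}[1]{\mathbf{Sp}(#1)}
\newcommand{\Spin}[1]{\mathbf{Spin}(#1)}
\newcommand{\G}{\mathbf G_2}
\newcommand{\Ff}{\mathbf F_4}
\newcommand{\E}[1]{\mathbf E_{#1}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Herm}{Herm}

\newtheorem{main}{Theorem}
\newtheorem{maincor}[main]{Corollary}
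\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\begin{document}

\title{Irreducible representations of nontrivial copolarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the copolarity of every irreducible representation of a compact connected Lie group. We also classify the irreducible representations whose orbit space has nonempty boundary, which had been done for simple groups. As an application, we show that the minimal $k$-sections of an irreducible representation are the fixed point sets of the principal isotropy groups of the largest group with the same orbits.
\end{abstract}

\section{Introduction}

An orthogonal representation $(G,V)$ of a compact Lie group is \emph{polar} if some subspace meets all the orbits orthogonally. More generally, a \emph{generalized section} is a subspace $\Sigma$ which contains regular points and, at each of them, contains the normal space to the orbit. If $c$ is the cohomogeneity, a minimal generalized section has dimension $c+k$, where $k$ is the \emph{copolarity} introduced by Gorodski, Olmos and Tojeiro~\cite{GOT}. The copolarity is \emph{trivial} if $V$ is the only generalized section.

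The main theorem of~\cite{GOT} lists the irreducible representations with $k=1$, and that paper closes by asking for all representations of nontrivial copolarity. In the irreducible case, Gorodski and Lytchak~\cite{GL,GL2} treated $k\leq6$ and the representations that reduce to tori. Gorodski and Gozzi~\cite{GG} treated those that reduce to powers of $\SP1$, Gomes and Gorodski~\cite{GoG} the range $7\leq k\leq9$, and Gorodski, Kollross and Wilking~\cite{GKW} the simple groups. Reducible representations with $k\leq2$ were studied by Panelli and Pomrehn~\cite{PP}.

Here we solve the irreducible case with no restriction on $k$ or on the group. In the following statements $(G,V)$ is a nonpolar irreducible representation of a compact connected Lie group. Representations are listed up to coverings and automorphisms of the group.

\begin{main}\label{thm:1}
$(G,V)$ has nontrivial copolarity if and only if it appears in Table~1. Its copolarity $k$ and cohomogeneity $c$ are as stated there.
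\end{main}

\begin{table}[ht]
\small
\[\begin{array}{|r|l|l|c|c|}
\hline
 &G&V&k&c\\ \hline
1&\SO2\times\Spin9&\R^2\otimes\R^{16}&1&3\\
 &\U2\times\SP n,\ n\geq2&\C^2\otimes_\C\C^{2n}&1&3\\
 &\SU2\times\SP n,\ n\geq2&S^3\C^2\otimes_\Hq\Hq^n&1&3\\ \hline
2&\SU r;\ \SU{2r},\ r\geq3&S^2\C^r;\ \Lambda^2\C^{2r}&r-1&r+1\\
 &\SU r\times\SU r,\ r\geq3&\C^r\otimes_\C\C^r&r-1&r+1\\
 &\E6&\C^{27}&2&4\\ \hline
3&\SO3\times\G&\R^3\otimes\R^7&2&4\\
 &\SO4\times\Spin7&\R^4\otimes\R^8&3&5\\ \hline
4&\U3\times\SP2&\C^3\otimes_\C\C^4&7&5\\ \hline
5&\SP3;\ \SU6;\ \Spin{12};\ \E7&\Hq^7;\ \Hq^{10};\ \Hq^{16};\ \Hq^{28}&9&7\\ \hline
6&\SO2\times\SP3;\ \SO2\times\Ff&\R^2\otimes\R^{14};\ \R^2\otimes\R^{26}&9&7\\ \hline
7&\U1\times(\mbox{a group in row 5})&\mbox{as in row 5}&10&6\\ \hline
8&\SP1\times\Spin{11}&\Hq\otimes_\Hq\Hq^{16}&10&6\\ \hline
9&\U n\times\SP2,\ n\geq4&\C^n\otimes_\C\C^4&10&6\\
 &\SU n\times\SP2,\ n\geq5&\C^n\otimes_\C\C^4&10&6\\ \hline
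10&\U3\times\SP n,\ n\geq3&\C^3\otimes_\C\C^{2n}&12&6\\ \hline
11&\SO n\times H,\ n>m\geq4&\R^n\otimes\R^m&\binom m2+\ell&\binom{m+1}2-\ell\\
12&\SU n\times H;\ \U n\times H,\ n>m\geq3&\C^n\otimes_\C\C^m&m^2+\ell&m^2-\ell\\
13&\SP n\times H,\ n>m\geq3&\Hq^n\otimes_\Hq\Hq^m&\binom{2m+1}2+\ell&\binom{2m}2-\ell\\ \hline
\end{array}\]
\caption{In rows 11, 12, 13, $H$ is any proper closed connected subgroup of $\SO m$, $\SU m$, $\SP m$ which is irreducible over $\R$, $\C$, $\Hq$, respectively, other than $\SP2\subset\SU4$ in row~12 and $\U3\subset\SP3$ in row~13; and $\ell=\dim H$.}
\end{table}

The \emph{boundary} of $V/G$ is the closure of the union of its strata of codimension one. It is nonempty whenever the copolarity is nontrivial~\cite[Prop.~1.1]{GL}. The next theorem therefore completes the list of irreducible representations with boundary, obtained for simple groups in~\cite{GKW}. It answers the last question of~\cite[\S1.4]{GL} in the irreducible case.

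\begin{main}\label{thm:2}
$(G,V)$ has trivial copolarity and $V/G$ has nonempty boundary if and only if $(G,V)$ is one of the following:
\[\begin{array}{|l|l|}
\hline
\U m\times H,\ H\mbox{ as in row 12}&\C^m\otimes_\C\C^m\\
\SP m\times H,\ H\mbox{ as in row 13}&\Hq^m\otimes_\Hq\Hq^m\\
\SU4\times\SP2&\C^4\otimes_\C\C^4\\ \hline
\SU2\times\Spin7;\ \U2\times\Spin7&\R^4\otimes\R^8\\
\SO3\times\Spin9&\R^3\otimes\R^{16}\\
\Spin{11};\ \U1\times\Spin{11}&\Hq^{16}\\ \hline
\end{array}\]
\end{main}

We also answer, for irreducible representations, the first of the final questions in~\cite{GOT}. It goes back to Straume~\cite{St}, who settled the polar case.

\begin{main}\label{thm:3}
Let $\hat G$ be the largest subgroup of $\mathbf O(V)$ with the same orbits as $G$. Then every minimal generalized section is the fixed point set of a principal isotropy group of $\hat G$.
\end{main}

The following can be read off Table~1. Part~(a) replaces the bound $3$ of~\cite[Thm.~2]{GOT} by the optimal one.

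\begin{maincor}
Suppose $(G,V)$ has nontrivial copolarity.
\begin{enumerate}
\item[(a)] A minimal generalized section has codimension at least $4$. Equality holds only for $\SO5\times\SU2$ and $\SO5\times\U2$ on $\R^5\otimes\R^4$.
\item[(b)] We have $c\leq k+2$, except in row~11 with $m>2\ell+2$. In particular this holds if $k\leq38$, and it fails for $\SO{10}\times\SO3$ on $\R^{10}\otimes\R^9$, where $k=39$.
\end{enumerate}
\end{maincor}

Rows 1--5 are known, and the passage from $n\times m$ to $m\times m$ matrices in rows 9--13 is classical. The irreducible representations with $6\leq c\leq8$ were listed by Gozzi~\cite{Gz}. The main point here is that the two lists above are complete.

Our results differ from the literature in two places. First, row~6 is absent from Theorem~1.1 of the arXiv version of~\cite{GoG}. These representations reduce to $\U1\times\mathbf{PSU}(3)$, which has an outer automorphism fixing the center, and that possibility is not considered in~\cite[\S5.2]{GoG}. Second, the connected group $\SO3\times\U2$ acts on $\R^3\otimes\R^4$ without boundary, contrary to an entry of Table~2 in the arXiv version of~\cite{GL}.

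The proofs compare the weights of an element of $\Lg$ on $V$ with its weights on $\Lg$. Comparing ranks is a classical device; see the dimension formulas in~\cite{GL,GKW} and also~\cite{Sty}. The Dynkin index was applied to principal isotropy algebras in~\cite{AVE} and to boundary strata with isotropy $S^3$ in~\cite[\S13]{S}. We add an index bound that also covers circle isotropy, a test with fourth powers of the weights, and a way of passing generalized sections to normal subgroups (Proposition~\ref{prop:ideal}).

Besides the list of polar representations~\cite{D,EH} and the table of~\cite{AVE} recalled in \S\ref{sub:index}, we use the following results.
\begin{enumerate}
\item[(A)] The nonpolar irreducible representations of simple groups with boundary are those of the simple groups in rows 2 and~5, and $(\Spin{11},\Hq^{16})$. The latter has trivial copolarity and cohomogeneity~$9$, and its extension by $\SP1$ has cohomogeneity~$6$ \cite[Thm.~1.2, Cors.~1.4 and~1.5]{GKW}.
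\item[(B)] The values of $k$ and $c$ in rows 1--3 are as stated~\cite{GOT,GL,GL2}, and Theorem~\ref{thm:3} holds for row~1 (\cite{St}; see~\cite[\S3]{GOT}).
\item[(C)] In row 5 we have $c=7$, and the fixed point set of a principal isotropy group is the module $\C^2\otimes\C^2\otimes\C^2$ of a subgroup $\SP1^3$ (\cite{GG}; see~\cite[Table~1]{GKW}).
\end{enumerate}

Section~\ref{sec:gen} collects general facts and Section~\ref{sec:ex} gives examples. The tools are developed in Section~\ref{sec:str}. The infinite families are treated in Section~\ref{sec:mat} and the other entries in Section~\ref{sec:spor}. Section~\ref{sec:class} shows that nothing else occurs.

\section{Generalized sections}\label{sec:gen}

We identify a group with its image in $\mathbf O(V)$ and write $\nu_p$ for the normal space to $Gp$ at $p$. Every $\nu_p$, and hence every generalized section, meets all orbits. There is a unique minimal generalized section through each regular point, and any two are conjugate under $G$~\cite[\S2]{GOT}.

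The gradients of the invariant polynomials span $\nu_p$ if $p$ is regular, and a space of dimension less than $c$ otherwise. So the regular set is Zariski open, and \emph{a subspace $\Sigma$ containing a regular point is a generalized section if and only if $\nabla f(\Sigma)\subset\Sigma$ for all invariant polynomials $f$}.

We say that $(G,V)$ \emph{reduces to} $(N,\Sigma)$ if $\Sigma$ is a generalized section and $N$ is a closed subgroup of $G$ acting on $\Sigma$ with cohomogeneity $c$. The last condition means that the two actions have the same normal spaces at generic points of $\Sigma$.

\begin{lem}\label{lem:gen}
\begin{enumerate}
\item[(a)] If $G\subset G'$, a generalized section for $G$ is one for $G'$.
\item[(b)] Let $L\subset\mathbf O(V)$ normalize $G$, and suppose that $V^L$ meets all $G$-orbits. Then $V^L$ is a generalized section. If it is minimal, then Theorem~\ref{thm:3} holds for $(G,V)$.
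\item[(c)] If $(G,V)$ reduces to $(N,\Sigma)$, then both have the same copolarity. If moreover a compact group $Z$ commutes with $G$ and preserves $\Sigma$, then $(GZ,V)$ reduces to $(NZ,\Sigma)$.
\end{enumerate}
\end{lem}

\Pf (a) The section meets all $G'$-orbits, and $G'$-invariants are $G$-invariants.

(b) Since $L$ permutes the orbits and fixes a point in each, $L\subset\hat G$. For regular $p\in V^L$, the group $\hat G_p\supset L$ acts trivially on $\nu_p$, so $\nu_p\subset V^L$. The fixed point set of $\hat G_p$ is a generalized section contained in $V^L$, which gives the last assertion.

(c) Fix $p\in\Sigma$ regular for both actions. A subspace of $\Sigma$ through $p$ is a generalized section for one action if and only if it is one for the other, because the condition can be tested at its generic points. After adding $Z$, both generic normal spaces are replaced by their intersection with the normal space to the $Z$-orbit. \EPf

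\section{Examples}\label{sec:ex}

\subsection{Spaces of matrices}\label{sub:gram}

Let $\F=\R$, $\C$ or $\Hq$ and $V=M_{n\times m}(\F)$. Accordingly, let $K$ be $\SO n$, one of $\SU n$ and $\U n$, or $\SP n$, acting on the left. Let $H$ be a closed connected subgroup of $\SO m$, $\SU m$ or $\SP m$, acting on the right.

Suppose $n>m$. The subspace $M_m(\F)$ is the fixed point set of $\mathbf O(n-m)$, $\U{n-m}$ or $\SP{n-m}$, and it meets all $K$-orbits. These orbits are the fibers of the map $x\mapsto x^*x$ into the space $\Herm_m(\F)$ of Hermitian matrices. By Lemma~\ref{lem:gen}, $(K\times H,V)$ reduces to $(K_m\times H,M_m(\F))$, where $K_m=\SO m$, $\U m$ or $\SP m$.

\subsection{Pairs of Hermitian matrices}\label{sub:pairs}

Let $\SP3$, respectively $\Ff$, act on pairs of traceless Hermitian $3\times3$ matrices over $\Hq$, respectively $\Oc$. We can diagonalize the first matrix. Using $\SP1^3$, respectively $\Spin8$, we can then make two off-diagonal entries of the second matrix real. An automorphism of the algebra moves the third one into $\C$. Thus the cohomogeneity is $8$ and the complex pairs meet all orbits. They form the fixed point set of the group of automorphisms of the algebra that fix $\C$ pointwise. By Lemma~\ref{lem:gen}, row~6 reduces to $(\SO2\times\SU3,\R^2\otimes\mathfrak{su}(3))$.

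\subsection{Some representations of trivial copolarity}

\begin{lem}\label{lem:triv}
The representations $(\U m,M_m(\C))$ and $(\SP m,M_m(\Hq))$ for $m\geq2$, $(\Spin7,4\R^8)$ and $(\Spin9,3\R^{16})$ have trivial copolarity.
\end{lem}

\Pf View each space as a space of matrices over $\F$ with $m\geq2$ columns, and let $\Sigma$ be a generalized section. The maps $x\mapsto xS$ with $S$ Hermitian are gradients of invariants, and such $S$ generate $M_m(\F)$ as a real algebra. So $\Sigma$ consists of all matrices with columns in some $\F$-subspace $\Sigma_0$. In the first two cases $\Sigma$ contains an invertible matrix, and we are done.

For $\Spin7$, the gradient of the Cayley form shows that $\Sigma_0$ is closed under the triple cross product. We may assume $1\in\Sigma_0\subset\Oc$, and then $\Sigma_0$ is a subalgebra. It contains a $4$-plane which is not a Cayley plane, so $\Sigma_0=\Oc$.

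For $\Spin9$, let $P_v$, $v\in\R^9$, be the symmetric Clifford system on $\R^{16}=\Oc^2$. Then $\langle P_vx,y\rangle=\langle v,B(x,y)\rangle$, where
\[ B((a,b),(a',b'))=(\langle a,a'\rangle-\langle b,b'\rangle,\ a\bar b'+a'\bar b). \]
The gradient of the invariant $\langle B(x,y),B(z,z)\rangle$ shows that $P_v\Sigma_0\subset\Sigma_0$ for all $v$ in the span of $B(\Sigma_0,\Sigma_0)$. Let $i,j,l$ be standard generators of $\Oc$. The six values of $B$ on the triple $(1,0)$, $(i,1)$, $(j,l)$ are linearly independent, and $\Sigma$ meets the orbit of this triple. So $\Sigma_0$ carries six anticommuting symmetric involutions, which forces $\dim\Sigma_0\geq16$. \EPf

\section{Structural theory}\label{sec:str}

From now on $G$ is connected. Irreducibility is not assumed until \S\ref{sub:index}.

\subsection{The excess}

For $X\in\Lg$, and for a compact group $L\subset\mathbf O(V)$ normalizing $G$, define the \emph{excess} by
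\[ e(X)=\rk X|_V-\rk\ad X,\qquad e(L)=\codim_VV^L-\codim_\Lg\Lg^L. \]
If $Xq=0$, there is an $X$-equivariant isomorphism
\begin{equation}\label{eq:slice}
V\cong\Lg/\Lg_q\oplus F_q\oplus U_q,
\end{equation}
where $F_q$ is the fixed space of $G_q^0$ in $\nu_q$ and $U_q$ is its orthogonal complement in $\nu_q$. Likewise, (\ref{eq:slice}) is $L$-equivariant if $q\in V^L$. In particular, $e\leq0$ on a principal isotropy algebra.

Suppose that the principal isotropy groups are finite. We call $q$ a \emph{wall point} if $\Lg_q\neq0$ and $G_q^0$ is transitive on the unit sphere of $U_q$. Then $G_q^0$ covers this sphere, so $(\Lg_q,U_q)$ is $(\mathfrak u(1),\C)$ or $(\mathfrak{sp}(1),\Hq)$.

\begin{lem}\label{lem:exc}
Suppose that the principal isotropy groups are finite.
\begin{enumerate}
\item[(a)] If $X\neq0$, then $e(X)\geq2$, with equality if and only if $X\in\Lg_q$ for a wall point $q$.
\item[(b)] If $e(L)=0$, then $V^L$ meets all orbits and $(G,V)$ reduces to $((G^L)^0,V^L)$.
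\end{enumerate}
\end{lem}

\Pf In (a) let $L$ be the closure of $\exp\R X$, so that $e(L)=e(X)$. In both cases choose $q\in V^L$ with $\dim\Lg_q$ minimal. Then $U_q^L=0$, since for small nonzero $u\in U_q^L$ the point $q+u$ would have a smaller isotropy algebra. By~(\ref{eq:slice}),
\[ e(L)=\codim_{F_q}F_q^L+(\dim U_q-\dim\Lg_q)+\dim\Lg_q^L. \]
If $\Lg_q\neq0$, the middle term is the cohomogeneity of $G_q^0$ on $U_q\neq0$, so it is at least $1$.

In (a) we have $X\in\Lg_q^L$. Hence $e(X)\geq2$, and equality makes $q$ a wall point. The converse follows from~(\ref{eq:slice}). In (b) we get $\Lg_q=0$ and $\nu_q\subset V^L$. So $V^L$ meets all orbits, and $(G^L)^0$ acts on it with cohomogeneity $\dim V^L-\dim\Lg^L=c$. \EPf

\begin{prop}\label{prop:bdry}
$V/G$ has nonempty boundary if and only if $e(X)\leq2$ for some $X\neq0$.
\end{prop}

\Pf If the principal isotropy groups have positive dimension, then both conditions hold, the first because the copolarity is nontrivial. Suppose they are finite. If $q$ is a wall point, then generic points of $F_q$ near $q$ lie over a stratum of codimension one. Conversely, at a point $q$ over such a stratum, $G_q$ is transitive on the unit sphere of the nontrivial part of the slice. This sphere is not $S^0$, since a connected group acting on a vector space has no special exceptional orbits~\cite[Thm.~IV.3.12]{Br}. So $q$ is a wall point. Now apply Lemma~\ref{lem:exc}(a). \EPf

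\subsection{Wall points and generalized sections}

The next proof combines the partial variational completeness of~\cite[\S6]{GOT} with the use of generic horizontal lines as in~\cite{GL}.

\begin{prop}\label{prop:ideal}
Suppose that the principal isotropy groups are finite. Let $K$ be a closed normal subgroup whose Lie algebra contains every $X$ with $e(X)=2$. Then every generalized section for $G$ is one for $K$.
\end{prop}

\Pf The pairs $(p,v)$ with $p$ regular and $v\in\nu_p$ form a manifold of dimension $\dim V+c$. If $q\in p+\R v$, then $v\in\nu_q$. The pairs $(q,v)$ with $v\in\nu_q$ and $q$ over a given stratum of codimension $j$ form a manifold of dimension $\dim V+c-j$. Hence, for almost all $(p,v)$, the line $p+\R v$ avoids the strata with $j\geq2$. Call $p$ \emph{good} if this holds for almost all $v\in\nu_p$. The good points form a dense invariant set. They are dense in any generalized section $\Sigma$, because $\Sigma$ contains a slice at each of its regular points.

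Let $p\in\Sigma$ be good, so that $\Sigma^\perp\subset\Lg p$. Write $v\in\nu_p$ as $\nabla f(p)$ with $f$ invariant. The Hessian of $f$ at $p$ sends $Xp$ to $Xv$ and preserves $\Sigma$. It therefore restricts to a symmetric operator $S_v$ on $\Sigma^\perp$, which is linear in $v$ and satisfies $S_p=\mathrm{id}$. Choose $v$ such that $S_v$ is invertible and $p+\R v$ avoids the strata with $j\geq2$.

If $Xp$ is an eigenvector of $S_v$ with eigenvalue $\lambda$, then $X$ vanishes at $p-v/\lambda$. This must be a wall point, so $X\in\Lk$. Thus $\Sigma^\perp\subset\Lk p$. The gradients of the $K$-invariants are therefore tangent to $\Sigma$ at its good points, hence at all of its points. Finally, $\Sigma$ contains $K$-regular points, as these form a $G$-invariant set. \EPf

\subsection{Two trace tests}

The \emph{weights} of $X$ on a module are the real numbers $w$ such that $iw$ is an eigenvalue of $X$, counted with multiplicity; real modules are complexified first. Let $Q(X)$ be the sum of the squares of the weights of $X$ on $V$ minus the same sum on $\Lg$. Define $P(X)$ in the same way with fourth powers.

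\begin{lem}\label{lem:trace}
Suppose that the principal isotropy groups are finite and $e(X)=2$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $Q(X)=2w^2$ and $P(X)=2w^4$ for a weight $w$ of $X$ on $V$; in particular $Q(X)^2=2P(X)$;
\item[(ii)] $X$ lies in a subalgebra $\mathfrak{sp}(1)$ and, when scaled to have weights $0,\pm2$ on it, satisfies $Q(X)=-4$ and $P(X)=-28$.
\end{enumerate}
Moreover, an arbitrary representation has no boundary if it passes one of the following tests:
\begin{enumerate}
\item[(T1)] $Q(X)>2w^2$ for all $X\neq0$ and all weights $w$ of $X$ on $V$;
\item[(T2)] $Q(X)\geq0$ and $Q(X)^2>2P(X)$ for all $X\neq0$.
\end{enumerate}
\end{lem}

\Pf For $X\in\Lg_q$, (\ref{eq:slice}) allows us to compute $Q$ and $P$ with $(U_q,\Lg_q)$ in place of $(V,\Lg)$. The two kinds of wall points give (i) and~(ii). If $X$ lies in a principal isotropy algebra, we get $Q(X)<0$ or $Q(X)=P(X)=0$. Each test excludes all these possibilities. \EPf

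\subsection{The index bound}\label{sub:index}

Let $(G,V)$ be irreducible, with simple factors $G_1,\ldots,G_s$. The center has dimension at most one. There are complex irreducible $G_i$-modules $W_i$ such that $V$ is a real form ($\epsilon=1$) or the realification ($\epsilon=2$) of $W_1\otimes\cdots\otimes W_s$. Put
\[ d_i=\dim_\C W_i,\qquad M_i=\dim V/d_i=\epsilon\prod_{j\neq i}d_j. \]
Normalize the metric on $\Lg_i$ so that long roots have squared length $2$. The sum of the squares of the weights of $X\in\Lg_i$ is $I_i|X|^2$ on $W_i$ and $2h_i|X|^2$ on $\Lg_i$. Here $I_i$ is the Dynkin index and $h_i$ the dual Coxeter number. With $\lambda_i$ the highest weight of $W_i$, set
\[ \kappa_i=\frac{2h_i}{I_i},\qquad\beta_i=\frac{2|\lambda_i|^2}{I_i},\qquad t_i=\frac{\beta_i}{M_i-\kappa_i}, \]
where $t_i=\infty$ if $M_i\leq\kappa_i$. Let $t_0=2/\dim V$ if the center has dimension one and $t_0=0$ otherwise, and put $t=t_0+\cdots+t_s$.

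When the first factor is singled out, we write $G=G_1\cdot H$, $d=d_1$, $M=M_1$ and
\[ \tau=t_0+\sum_{i\geq2}t_i,\qquad\gamma=\max_{i\geq2}\frac{\kappa_id_i}{M}\quad(\gamma=0\mbox{ if }s=1). \]
The weights of $Y\in\Lh$ on $V$ consist of $d$ copies of a list of $M$ numbers which is symmetric about~$0$. Let $p(Y)$ be the sum of the squares of this list. Then $\gamma$ is the least constant such that the sum of the squares of the weights of $Y$ on $\Lh$ is at most $\gamma\,p(Y)$ for all $Y$.

\begin{lem}\label{lem:t}
\begin{enumerate}
\item[(a)] If $t<1$, then $V/G$ has no boundary.
\item[(b)] If $\gamma<d$, then $\tau\leq1/(d-\gamma)$. If $W_1$ is not symplectic and $M\geq2$, then $\gamma\leq M-2$.
\end{enumerate}
\end{lem}

\Pf Let $X$ have components $X_i\in\Lg_i$ and a central component with weights $\pm z$. Then
\[ Q(X)=z^2\dim V+\sum I_i(M_i-\kappa_i)|X_i|^2, \]
and each weight satisfies $|w|\leq|z|+\sum|\lambda_i||X_i|$. The Cauchy--Schwarz inequality gives $2w^2\leq t\,Q(X)$, so (a) follows from (T1).

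For $Y\in\Lh$ the same inequality holds with $\tau$ in place of $t$, and equality is attained for a suitable $Y\neq0$. On the other hand, $2w^2\leq p(Y)$ and $Q(Y)\geq(d-\gamma)p(Y)$. This bounds $\tau$. If $W_1$ is not symplectic, then $\Lh\subset\mathfrak{so}(M)$, and the sum of the squares of the weights of $Y$ on $\mathfrak{so}(M)$ is $(M-2)p(Y)$. \EPf

For instance, the representations
\begin{equation}\label{eq:three}
(\SP1^3,\otimes^3\C^2),\quad(\U1\times\SP1^3,\otimes^3\C^2),\quad(\SO2\times\SU3,\R^2\otimes\mathfrak{su}(3))
\end{equation}
have $t=\frac34$, $\frac78$, $\frac{19}{24}$. So they have no boundary, and their copolarity is trivial.

Call $(G_i,W_i)$ \emph{classical} if, up to coverings and automorphisms, it is one of the following:
\[\begin{array}{|c|c|c|c|}
\hline
&(\SO d,\C^d),\ d=3\mbox{ or }d\geq5&(\SP{d/2},\C^d),\ d\geq2&(\SU d,\C^d),\ d\geq3\\ \hline
\kappa,\ \beta&d-2,\ 1&d+2,\ 1&2d,\ 2-2/d\\ \hline
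\end{array}\]
By~\cite{AVE}, a nonclassical module has $\kappa>1$ if and only if its dimension is less than that of the group. These modules are listed in Table~2.

\begin{table}[ht]
\small
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|c|c|l||l|c|c|l|}
\hline
\mbox{module}&\kappa&\beta&M&\mbox{module}&\kappa&\beta&M\\ \hline
\SU r,\Lambda^2,\ r\geq5&\frac{2r}{r-2}&\frac4r&2;\ 4\ (r\leq6)&\Spin7,\C^8&5&\frac34&2,\ldots,6\\
\SU r,S^2,\ r\geq3&\frac{2r}{r+2}&\frac{8(r-1)}{r(r+2)}&2&\Spin9,\C^{16}&\frac72&\frac12&2,3,4\\
\SU6,\Lambda^3&2&\frac12&2&\Spin{10},\C^{16}&4&\frac58&2,4\\
\SU7,\Lambda^3&\frac75&\frac{12}{35}&2&\Spin{11},\C^{32}&\frac94&\frac5{16}&2\\
\SU8,\Lambda^3&\frac{16}{15}&\frac14&-&\Spin{12},\C^{32}&\frac52&\frac38&2\\
\SP r,\Lambda^2_0,\ r\geq3&\frac{r+1}{r-1}&\frac1{r-1}&2\ (r\leq5);\ 3\ (r=3)&\Spin{13},\C^{64}&\frac{11}8&\frac3{16}&-\\
\SP3,\Lambda^3_0&\frac85&\frac35&2&\Spin{14},\C^{64}&\frac32&\frac7{32}&-\\
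\G,\C^7&4&\frac23&2,\ldots,5&\E6,\C^{27}&4&\frac49&2,4\\
\Ff,\C^{26}&3&\frac13&2,3&\E7,\C^{56}&3&\frac14&2\\ \hline
\end{array}\]
\caption{The column $M$, used in Section~\ref{sec:class}, lists the integers with $2\leq M\leq\kappa+2\beta$. Odd ones are omitted unless the module is orthogonal.}
\end{table}

\begin{lem}\label{lem:beta}
A nonclassical module outside Table~2 has $\beta\leq\frac45$, except for $S^3\C^2$, which has $\beta=\frac9{10}$ and $\kappa=\frac25$. Every nonclassical module of dimension $d$ has $d\geq4$, $\kappa\leq d-3$ and $\beta\leq\frac{16}{15}$.
\end{lem}

\Pf Let $r$ be the rank, so that $rI$ is the sum of $|\mu|^2$ over all weights $\mu$. If $\lambda$ is not a multiple of the highest weight of a classical module, then inspection of the root systems shows that its Weyl orbit has at least $5r/2$ elements. Hence $\beta\leq\frac45$.

The module $S^j\C^d$ of $\SU d$ or $\SP{d/2}$ has $I=\binom{d+j}{d+1}$, and $|\lambda|^2=j^2(1-1/d)$ or $j^2/2$, respectively. So $\beta$ is nonincreasing in $j$. For $\SU d$ and $j=3$ it equals $\frac{36(d-1)}{d(d+2)(d+3)}$, which is at most $\frac45$ if $d\geq3$. For $S^4\C^2$ it equals $\frac45$. For $\SP{d/2}$ with $d\geq4$ and $j=2$ it equals $\frac4{d+2}\leq\frac23$. The harmonic polynomials of degree $j\geq2$ on $\R^d$, $d\geq5$, have $|\lambda|^2=j^2$ and $I\geq2j^2+2(d-2)(j-1)^2$, whence $\beta\leq\frac47$. The last assertion now follows from Table~2. \EPf

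\section{Representations of matrix type}\label{sec:mat}

We say that an irreducible representation is of \emph{matrix type} if it has the form $(K\times H,M_{n\times m}(\F))$ of \S\ref{sub:gram}, where
\[ n\geq3,\ m\leq n\quad(\F=\R);\qquad n\geq2,\ m\leq n+1\quad(\F=\C);\qquad m\leq n+1\quad(\F=\Hq). \]
Then $H$ is irreducible over $\F$ on $\F^m$. If $H$ is all of $\SO m$, $\SU m$ or $\SP m$, or if $m=1$, the representation is polar or is that of $\SU n\times\SU n$ in row~2. So in this section \emph{we assume that $H$ is a proper subgroup and $m\geq2$}. Then $m\geq4$ if $\F=\R$, and $m\geq3$ if $\F=\C$. Let $e'$ denote the excess for $(H,\Herm_m(\F))$.

\begin{lem}\label{lem:rank}
Let $\F=\C$ or $\Hq$ and $\delta=m-n\in\{0,1\}$. Then $e(X,Y)\geq e'(Y)$ for all $(X,Y)\in\Lk\oplus\Lh$. For $X\neq0$ we have $e(X,0)\geq2$, with equality if and only if $\delta=0$ and $X$ has $\F$-rank one.
\end{lem}

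\Pf The pair acts by $x\mapsto Xx-xY$. Diagonalize $X$ and $Y$ over $\F$ with entries $i\lambda$, taking $\lambda\geq0$ if $\F=\Hq$. Let $n_\lambda$ and $m_\lambda$ be the multiplicities, and put $\delta_\lambda=m_\lambda-n_\lambda$. The contributions of $\lambda$ to the real dimensions of the kernels on $V$, on $\mathfrak u(n)$ or $\mathfrak{sp}(n)$, and on $\Herm_m(\F)$ are $2n_\lambda m_\lambda$, $n_\lambda^2$ and $m_\lambda^2$. The exception is $\lambda=0$ over $\Hq$, where they are $4n_0m_0$, $2n_0^2+n_0$ and $2m_0^2-m_0$. Therefore
\begin{equation}\label{eq:rank}
e(X,Y)-e'(Y)=\begin{cases}\sum_\lambda\delta_\lambda^2-\delta^2&(\F=\C),\\
2\delta_0^2-2\delta^2+\sum_{\lambda>0}(\delta_\lambda^2+\delta_\lambda)&(\F=\Hq).\end{cases}
\end{equation}
This is nonnegative, since the $\delta_\lambda$ are integers with sum $\delta$. If $Y=0$ and $X$ has $\F$-rank $j$, the two expressions are at least $(\delta+j)^2-\delta^2+j$ and $2(\delta+j)^2-2\delta^2$, with equality for $j=1$. \EPf

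Call $H$ \emph{exceptional} if $\F=\C$ and $H=\SP2\subset\SU4$, or $\F=\Hq$ and $H=\U3\subset\SP3$, or $\F=\Hq$ and $m=2$.

\begin{lem}\label{lem:herm}
Let $\F=\C$ or $\Hq$. If $H$ is not exceptional, then $e'(Y)>2$ for all $Y\neq0$. In the first two exceptional cases, $e'(Y)\geq2$ for all $Y\neq0$.
\end{lem}

\Pf Let $W$ be $\C^m$ or $\C^{2m}$, respectively, and let $a(Y)$ be the sum of the squares of the weights of $Y$ on $W$. If $W$ is irreducible, the corresponding sum on $\Lh$ is at most $\gamma'a(Y)$, where $\gamma'$ is the maximum of $\kappa_id_i/\dim W$ over the simple factors of $H$.

Let $\F=\C$. Then $e'(Y)$ is the rank of $\ad Y$ on $\mathfrak{su}(m)/\Lh$. The weights on this space satisfy $w^2\leq2a(Y)$, and the sum of their squares is at least $(2m-\gamma')a(Y)$. So $e'(Y)\leq2$ with $Y\neq0$ forces $\gamma'\geq2m-4$. If $H$ is not simple, then $\gamma'\leq m/2$. If $H$ is simple and not $\SP{m/2}$, then $\gamma'\leq m-2$. Hence $H=\SP{m/2}$, $\gamma'=m+2$ and $m\in\{4,6\}$. For $m=6$ we must have $w^2=2a(Y)$, so $Y$ has weights $(y,-y,0,0,0,0)$; but then $e'(Y)=8$. For $m=4$ we have $\mathfrak{su}(4)/\Lh=\R^5$, so $e'(Y)\geq2$.

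Let $\F=\Hq$ and $m\geq3$, and suppose first that $W$ is irreducible. The complexification of $\Herm_m(\Hq)$ is $\Lambda^2W$. Its weights satisfy $w^2\leq a(Y)$, and $Q(Y)\geq(2m-2-\gamma')a(Y)$. By (T1) and Proposition~\ref{prop:bdry}, it suffices to show $\gamma'<2m-4$. If $H$ is simple, this follows from Table~2, where the symplectic modules with $\kappa\geq2$ have dimension at least $20$. Otherwise all tensor factors are self-dual, so $\gamma'\leq(m+2)/2$. This suffices for $m\geq4$. For $m=3$ we have $H=\SP1\times\SO3$ and $\gamma'=\frac43$.

If $W$ is reducible, then $H\subset\U m$ and $\Herm_m(\Hq)=\Herm_m(\C)\oplus\Lambda^2\C^m$. With $y_i$ the weights of $Y\neq0$ on $\C^m$,
\[ e'(Y)=\rk\ad Y|_{\mathfrak u(m)/\Lh}+2\,\#\{i<j:y_i+y_j\neq0\}. \]
The last set is nonempty, and it has a single element only if $m=3$ and the weights are $(y,y,-y)$. If then $e'(Y)=2$, the algebra $\Lh$ contains $Y$ and $[Y,\mathfrak u(3)]$, which generate $\mathfrak u(3)$. \EPf

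\begin{prop}\label{prop:mat}
Theorems~\ref{thm:1}, \ref{thm:2} and~\ref{thm:3} hold for representations of matrix type.
\end{prop}

\Pf \emph{The real case.} If $m=n=4$, we have the first two representations in~(\ref{eq:three}). If $m=n\geq5$, take $G_1=K$, so that $t_1=\frac12$. Since $\mathfrak{so}(m)$ is simple, $\Lh$ acts faithfully on $\mathfrak{so}(m)/\Lh$. Hence $\gamma<m-2$ and $\tau<\frac12$. So there is no boundary for $m=n$. For $n>m$, the generalized section of \S\ref{sub:gram} is therefore minimal, and we obtain row~11.

\emph{The nonexceptional cases over $\C$ and $\Hq$.} We apply Lemmas~\ref{lem:rank} and~\ref{lem:herm}. There is no boundary if $m=n+1$, or if $m=n$ and $K=\SU n$. Let $m=n$ and $K=\U n$ or $\SP n$. Then the minimum of $e$ on $\Lg\setminus\{0\}$ is $2$, and it is attained only in $\Lk$. So the principal isotropy groups are finite and there is boundary. The copolarity is trivial by Proposition~\ref{prop:ideal} and Lemma~\ref{lem:triv}. For $n>m$, \S\ref{sub:gram} now gives rows 12 and~13.

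\emph{The exceptional cases.} If $\F=\Hq$ and $m=2$, then $H$ is $\U2$ or the irreducible $\SU2$. The representation is polar for $n=1$ and lies in row~1 for $n\geq2$.

Next consider $(\U a\times\SP b,\C^a\otimes\C^{2b})$ for $(a,b)=(3,2),(4,2),(3,3)$. By the two lemmas, the principal isotropy groups are finite. The group $L$ generated by complex conjugation normalizes $G$, and
\[ e(L)=2ab-\tfrac12a(a+1)-b(b+1)=0. \]
By Lemma~\ref{lem:exc}(b), the representation reduces to $(\SO a\times\U b,\R^a\otimes\C^b)$; for $(3,2)$ this was found in~\cite{GL}. In all three cases we have already seen that the reduced representation has trivial copolarity. Together with \S\ref{sub:gram}, this gives rows 4, 9 and~10.

There remain $\SU3\times\SP2$ and $\SU4\times\SP2$. The first is also of quaternionic matrix type, with $n=2$, $m=3$ and nonexceptional $H=\SU3$, so it has no boundary. For the second, take $Y$ of rank two on $\R^5$. Then $e(Y,Y)=2$ by~(\ref{eq:rank}), so there is boundary. A generalized section $\Sigma$ is also one for $\U4\times\SP2$, which normalizes $G$. So we may assume $\Sigma\supset M_4(\R)$. The gradient of the invariant $\mathrm{Im}\det$ at a real matrix is $i$ times its cofactor matrix, and cofactor matrices span $M_4(\R)$. Hence $\Sigma=V$.

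Every minimal generalized section found above is the fixed point set of a group normalizing $G$. So Theorem~\ref{thm:3} follows from Lemma~\ref{lem:gen}(b). For rows 1 and~2, see the next section. \EPf

\section{The other entries of the lists}\label{sec:spor}

\begin{prop}\label{prop:rows}
The representations in rows 1--3 and 5--8 have the stated invariants and satisfy Theorem~\ref{thm:3}.
\end{prop}

\Pf Row 1 is covered by (B). In the other rows we exhibit a minimal generalized section of the form $V^L$ and use Lemma~\ref{lem:gen}(b).

In row 2, take $L=\Z_2^{r-1}$, $\SU2^r$, $T^{r-1}$ or $\Spin8$ (with $r=3$). Then $V^L$ is the space $\C^r$ of diagonal normal forms. It meets all orbits and has real dimension $c+k$. In row~3 the principal isotropy groups are finite by~(B). Embed $L=\Z_2^2$ diagonally in $\SO3\times\G\subset\SO4\times\Spin7$. Its involutions have trace $-1$ on $\R^3$ and on $\R^7$. This gives $\dim V^L=6,8$ and $\dim\Lg^L=2,3$, respectively. So $e(L)=0$ and $\dim V^L=c+k$.

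By (C), \S\ref{sub:pairs} and Lemma~\ref{lem:gen}(c), rows 5--7 reduce, on fixed point sets, to the representations~(\ref{eq:three}). These have trivial copolarity.

In row 8 the principal isotropy groups are finite by (A). Write $\R^{11}=\R^2\oplus\R^3\oplus\R^3\oplus\R^3$, and let $\omega_1,\omega_2,\omega_3$ be the Clifford volume elements of the last three summands. The elements $\omega_2\omega_3$ and $\omega_3\omega_1$ of $\Spin{11}$ anticommute and have square $-1$. So $(i,\omega_2\omega_3)$ and $(j,\omega_3\omega_1)$ generate a group $L\cong\Z_2^2$ in $\mathbf O(V)$, whose involutions have trace zero. Thus $\dim V^L=16$, $\Lg^L=\mathfrak{so}(2)\oplus3\,\mathfrak{so}(3)$ and $e(L)=48-48=0$. By the branching rule for spinors, $V$ is a multiple of the second representation in~(\ref{eq:three}) as a $\Lg^L$-module. So $V^L$ is that representation, and Lemma~\ref{lem:exc}(b) applies. \EPf

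\begin{prop}\label{prop:spin}
The representations in the last three lines of Theorem~\ref{thm:2} have nonempty boundary and trivial copolarity.
\end{prop}

\Pf A long coroot of $\Spin r$, $r=7,9,11$, has rank $16,24,32$ on $V$ and rank $14,22,30$ on $\Lg$. So there is boundary.

The principal isotropy groups are finite. For $r=7$ and $r=11$ this follows from rows 3 and~8. For $r=9$, the successive stabilizers of three generic spinors are $\Spin7$, $\SU3$ and~$1$, and a generic Gram matrix has finite stabilizer in $\SO3$. By Proposition~\ref{prop:ideal}, Lemma~\ref{lem:triv} and (A), it now suffices to show that every element of excess $2$ lies in $\mathfrak{spin}(r)$.

Such an element has no central component. Otherwise its excess for the larger group $\SO4\times\Spin7$ or $\SP1\times\Spin{11}$ would be $0$, contrary to Lemma~\ref{lem:exc}(a). This leaves $\SU2\times\Spin7$ and $\SO3\times\Spin9$.

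Let $X\in\mathfrak{spin}(r)$ have standard coordinates $x_i$, and put $a=\sum x_i^2$ and $b=\sum x_i^4$. For $r=7,9,10$, the sums of the fourth powers of the weights of $X$ on the (half-)spin module of dimension $d$ and on $\mathfrak{spin}(r)$ are
\begin{equation}\label{eq:spin}
\tfrac d{16}(3a^2-2b)\qquad\mbox{and}\qquad12a^2+2(r-8)b.
\end{equation}
Consider $(X,Y)\in\mathfrak{spin}(r)\oplus\Lh$ with $p=p(Y)>0$. For $\SU2\times\Spin7$ we find
\[ Q=-2a+6p,\qquad P=-6a^2-2b+12ap,\qquad\tfrac12Q^2-P=2(2a-3p)^2+2b>0. \]
For $\SO3\times\Spin9$, using $b\geq a^2/4$, we find
\[ Q=-2a+15p,\quad P=-3a^2-8b+24ap+\tfrac{15}2p^2,\quad\tfrac12Q^2-P\geq7a^2-54ap+105p^2>0. \]
This excludes case (i) of Lemma~\ref{lem:trace}. In case (ii) the subalgebra $\mathfrak{sp}(1)$ projects isomorphically onto $\Lh$, so $p=4$, respectively $p=8$. Then $Q=-4$ gives $a=14$, respectively $a=62$. Hence $P=-504-2b$, respectively $P=852-8b$ with $b\geq961$. Neither equals $-28$. \EPf

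\section{The classification}\label{sec:class}

Let $(G,V)$ be irreducible and nonpolar with nonempty boundary, so that $t\geq1$. It remains to show that it is listed in Theorem~\ref{thm:1} or~\ref{thm:2}. By (A) and Proposition~\ref{prop:mat}, we may assume that $G$ is not simple and that $(G,V)$ is not of matrix type.

A classical factor $G_i$ exhibits $V$ as a space of matrices with $m=M_i$ columns over $\R$, or $m=M_i/2$ columns over $\C$ or $\Hq$. Our assumption thus gives
\begin{equation}\label{eq:class}
\begin{array}{lll}
M_i\geq d_i+1,&t_i\leq\frac13&\mbox{for }\SO{d_i},\\[2pt]
M_i\geq d_i+4,&t_i\leq\frac12&\mbox{for }\SP{d_i/2},\\[2pt]
M_i\geq2d_i+4,&t_i\leq\frac12-\frac1{2d_i}&\mbox{for }\SU{d_i}.
\end{array}
\end{equation}
Order the factors so that $d=d_1$ is the largest of the $d_i$.

\begin{lem}
We have $d\geq4$.
\end{lem}

\Pf If $d=2$, then $M=\epsilon2^{s-1}\geq8$. The case $M=8$ is of matrix type with $K=\SO4$. For $M\geq16$ we have $t\leq\frac s{M-4}+\frac1M\leq\frac5{12}+\frac1{16}<1$.

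Let $d=3$. The products $\kappa_id_i$ are $8$, $3$, $18$ for $\SP1$, $\SO3$, $\SU3$. If $\SU3$ occurs, take it as $G_1$. Then $M\geq12$, because $M\geq10$ is a product of twos and threes. So $\gamma\leq\frac32$ and $t\leq\frac29+\frac23<1$. Otherwise $G_1=\SO3$ and $M\geq4$. If $M=4$, the representation is of matrix type with $K=\SO4$, $\SU2$ or $\U2$. If $M\geq5$, then $\gamma\leq\frac85$ and $t\leq\frac14+\frac57<1$. \EPf

\begin{lem}\label{lem:first}
The module $W_1$ is not classical, and $2\leq M\leq\kappa_1+2\beta_1$.
\end{lem}

\Pf We have $M\geq2$ since $G$ is not simple. The upper bound means $t_1\geq\frac12$, which follows if $\tau\leq\frac12$. If $\tau<\frac12$, then also $W_1$ is not classical, by~(\ref{eq:class}). We use Lemma~\ref{lem:beta} throughout.

If $s=1$, then $\tau=1/d\leq\frac14$.

Let $s=2$ and $\epsilon=1$. Then $M=d_2\leq d$, so $W_1$ is not classical by~(\ref{eq:class}). Moreover $\tau=t_2$ is at most $\frac12$ if $W_2$ is classical, and at most $\frac{16}{45}$ otherwise.

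Let $s=2$ and $\epsilon=2$. Then $M_2=2d$ and $t_0\leq\frac1{4d_2}\leq\frac18$. If $W_2$ is the classical module of $\SU{d_2}$, then~(\ref{eq:class}) gives $\tau<\frac12$. Otherwise $t_2\leq\frac14$, unless $d=4$ and $(G_2,W_2)=(\SP2,\C^4)$. In this last case $G_1\neq\SU4$ by~(\ref{eq:class}), and $W_1=S^3\C^2$ gives $t=\frac9{76}+\frac12+\frac1{16}<1$. So $G=\U1\times\SP2\times\SP2$. An element with nonzero component in the first $\mathfrak{sp}(2)$ acts nontrivially on $\mathfrak{su}(4)/\mathfrak{sp}(2)$. Its excess is thus larger than its excess for $\U4\times\SP2$, which is at least~$2$. The same applies to the second $\mathfrak{sp}(2)$, and nonzero central elements have excess $32$. So there is no boundary, and this case does not occur.

Let $s\geq3$. For $i\geq2$ we have $M/d_i\geq2$, and $M/d_i\geq4$ if $W_i$ is not self-dual. Hence $\kappa_id_i/M$ is at most $(d_i+2)/2$ if $W_i$ is classical symplectic, and at most $d_i/2$ otherwise. It follows that $\gamma\leq d-2$, unless $d=4$, $G_i=\SP2$ and $M=8$. That would make $V$ a real form of a product of three modules of dimensions $4,4,2$. This is impossible, since a self-dual irreducible module of dimension $2$ or $4$ of a simple group is symplectic. So $\tau\leq\frac12$.

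If $W_1$ were classical here, we would need $t_1=\tau=\frac12$. Then $G_1=\SP{d/2}$, $M=d+4$ and $\gamma=d-2\leq(d+2)/2$, so $d\leq6$. For $d=4$ we have $M=8$; by the previous paragraph all other $d_i$ equal $2$, and $\gamma=1$. For $d=6$ we have $M=10$; the other $d_i$ are $5$ and $2$, and $\gamma\leq\frac52$. Both contradict $\gamma=d-2$. \EPf

\begin{lem}
The module $W_1$ appears in Table~2.
\end{lem}

\Pf Otherwise $\kappa_1+2\beta_1<3$, so $M=2$. Then either $H=\U1$ and $\tau=1/d$, or $H=\SP1$, $W_1$ is symplectic and $\tau=1/(d-4)$. If $G_1$ has rank at least two, then $t_1\leq\frac45$ and $d\geq8$, with $d\geq10$ in the symplectic case. So $t\leq\frac45+\frac16<1$. The modules $S^j\C^2$ with $j\geq4$ have $\kappa_1\leq\frac15$, so $\kappa_1+2\beta_1<2$. For $S^3\C^2$, the choice $H=\U1$ gives $t=\frac9{16}+\frac14<1$, and $H=\SP1$ gives a representation of matrix type. \EPf

\noindent\textit{Proof of Theorems~\ref{thm:1}, \ref{thm:2} and~\ref{thm:3}.}
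We run through the pairs $(W_1,M)$ in Table~2. Lemma~\ref{lem:t} gives $t<1$ for five of them:
\[\begin{array}{|c|c|c|c|c|c|}
\hline
G_1,W_1&\SU7,\Lambda^3&\SP5,\Lambda^2_0&\SP3,\Lambda^2_0&\SU6,\Lambda^2&\G,\C^7\\ \hline
M&2&2&3&4&5\\ \hline
t\leq&4/7+1/35&1/2+1/44&1/2+1/13&2/3+1/13&2/3+1/4\\ \hline
\end{array}\]

Nine more pass the test (T2), whatever $H$ is. They are the eight in the next table and $(\Lambda^2\C^5,4)$. None of these modules is symplectic. For $(X,Y)\in\Lg_1\oplus\Lh$ put $a=|X|^2$, $p=p(Y)$ and $D=MI_1-2h_1$, and suppose that $P(X,0)\leq\rho a^2$. The fourth powers of the $M$ weights defining $p$ add up to at most $p^2/2$. Except for $\SU5$, the sum of the cubes of the weights of $X$ on $W_1$ vanishes. Expanding the weights of the tensor product, we get
\[ Q\geq Da+(d-M+2)p\geq0,\qquad P\leq\rho a^2+6I_1ap+\tfrac d2p^2. \]
The resulting lower bounds are all positive definite:
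\[\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|c|c|c|c|c|l|}
\hline
G_1&d&M&I_1&D&\rho&\mbox{lower bound for }\frac12Q^2-P\\ \hline
\G&7&4&2&0&-6&6a^2-12ap+9p^2\\
\Ff&26&3&6&0&-6&6a^2-36ap+299p^2\\
\E6&27&4&6&0&-6&6a^2-36ap+299p^2\\
\Spin7&8&5&2&0&-\frac92&\frac92a^2-12ap+\frac{17}2p^2\\
\Spin7&8&6&2&2&-3&5a^2-4ap+4p^2\\
\Spin9&16&4&4&2&0&2a^2+4ap+90p^2\\
\Spin{10}&16&4&4&0&-\frac{12}5&\frac{12}5a^2-24ap+90p^2\\
\SP4&27&2&6&2&1&a^2+18ap+351p^2\\ \hline
\end{array}\]
The values of $\rho$ are obtained as follows. For $\G$, $\Ff$, $\E6$, the sums of fourth powers are $a^2$, $3a^2$, $3a^2$ on $W_1$, and $10a^2$, $15a^2$, $18a^2$ on $\Lg_1$. In the four spin cases, (\ref{eq:spin}) gives
\[ P(X,0)=-\tfrac92a^2-3b,\quad-3a^2-4b,\quad-10b,\quad-12b, \]
with $b\geq a^2/5$ in the last one. For $\SP4$ and $\SU5$, let $s_j$ be the $j$-th power sum of the weights $x_i$ of $X$ on the classical module. For $\SP4$ we have $P(X,0)=3a^2-16s_4$ and $s_4\geq a^2/8$.

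For $\SU5$ we have $Q\geq2a+8p$ and
\[ P\leq6a^2-22s_4+8s_3\sigma+18ap+5p^2, \]
where $\sigma$ is the sum of the two weights of $Y\in\mathfrak u(2)$, so that $\sigma^2\leq p$. Let $a>0$. Bessel's inequality for the vector $(x_i^2)$ and the orthogonal vectors $(1,\ldots,1)$ and $(x_i)$ gives $s_4\geq a^2/5+s_3^2/a$. Also $8s_3\sigma\leq22s_3^2/a+ap$. Hence
\[ \tfrac12Q^2-P\geq\tfrac25a^2-3ap+27p^2. \]
This holds for $a=0$ too, and the right-hand side is positive definite.

The remaining pairs give the following representations.
\begin{itemize}
\item $M=2$ and $H=\U1$. The modules $\Lambda^2\C^r$ and $S^2\C^r$, and those of $\Spin7$, $\Spin{10}$, $\G$ and $\E6$, give polar representations. The others give $\SO2\times\Spin9$, rows 6 and~7, and $\U1\times\Spin{11}$.
\item $M=2$ and $H=\SP1$. The modules of row~5 give polar representations, and that of $\Spin{11}$ gives row~8.
\item $M=3$ and $H=\SO3$. We get $\SO3\times\G$, $\SO3\times\Spin9$ and the polar $\SO3\times\Spin7$.
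\item $M=4$ and $G_1=\Spin7$. Here $H$ is $\SU2$, $\U2$ or $\SO4$.
\end{itemize}
Every nonpolar one is listed in Theorem~\ref{thm:1} or~\ref{thm:2}. Propositions~\ref{prop:mat}, \ref{prop:rows} and~\ref{prop:spin} show that all listed representations have the asserted properties. A representation without boundary has trivial copolarity, and for trivial copolarity Theorem~\ref{thm:3} is Lemma~\ref{lem:gen}(b) with $L=1$. \EPf

\bigskip
\noindent\textbf{Final questions}
\begin{enumerate}
\item Can a representation in Theorem~\ref{thm:2} have the same orbit space, up to isometry, as a representation of a group of smaller dimension? This is excluded for $\Spin{11}$ in~\cite{GKW}. By~\cite[Prop.~1.1]{GL}, that list contains all candidates among irreducible representations of trivial copolarity.
\item Does Theorem~\ref{thm:3} hold for reducible representations? Propositions~\ref{prop:bdry} and~\ref{prop:ideal} and the tests (T1) and (T2) remain available in that case.
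\end{enumerate}

\end{document}
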